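\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}
\title[Hardy numbers of Koenigs domains and Koenigs maps]{Hardy Numbers of Koenigs Domains and Koenigs Maps: Exact Values and Sharp Bounds}
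\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A domain $\Omega$ with $\Omega+1\subseteq\Omega$ and non-polar complement is known to have Hardy number at least $1/2$. We find the exact value whenever it is below $1$, in terms of the Green function along a single orbit. We then turn to Koenigs maps of parabolic self-maps $\phi$ of zero hyperbolic step, with no assumption on their image. If $\phi$ is not inner and $1-|\phi_n(0)|=n^{-\rho+o(1)}$, the Hardy number of the Koenigs map lies between $\max\{0,1-\rho\}$ and $\rho$, and every such value occurs. In particular, the gap $(0,1/2)$ does not persist for Koenigs maps. The method also shows that the iterates of every non-inner self-map converge to the Denjoy--Wolff point almost everywhere on the circle.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Hardy number} $\h(f)$ of a holomorphic function $f$ on the unit disc $\D$ is the supremum of the exponents $p>0$ with $f\in H^p$, and is $0$ if there is no such exponent. Hansen \cite{Hansen} carried this notion over to domains by setting
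$$\h(\Omega)=\inf\{\h(f): f\in\Hol(\D,\Omega)\}.$$
For a general domain, $\h(\Omega)$ can be expressed through the harmonic measure of large circles (Ess\'en \cite{Essen}, Kim and Sugawa \cite{KS}) or through the means of the Green function on such circles (Betsakos and Cruz-Zamorano \cite{BC}). More can be said about the domains and maps of iteration theory. Those coming from Schr\"oder's equation were studied by Bourdon and Shapiro \cite{BS} and by Poggi-Corradini \cite{PC1}.

Abel's equation leads to \emph{Koenigs domains}, defined by $\Omega+1\subseteq\Omega$. A domain is \emph{regular} if its complement is not polar, and non-regular domains have Hardy number $0$. Contreras, Cruz-Zamorano, Kourou and Rodr\'iguez-Piazza \cite{CCKR,CCKR2} proved that $\h(\Omega)\ge1/2$ for every regular Koenigs domain. To our knowledge this is the strongest general result on the Hardy numbers of this class. It leaves open which domains attain the bound and what happens at $p=1/2$. Our first theorem contains their result and answers both questions in terms of the Green function $g_\Omega$.

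\begin{theorem}\label{thm:domain}
Let $\Omega$ be a regular Koenigs domain, let $w_0\in\Omega$, and put $g_n=g_\Omega(w_0+n,w_0)$. For $0<p<1$,
$$\Hol(\D,\Omega)\subseteq H^p\quad\Longleftrightarrow\quad\sum_{n\ge1}n^{p-1}g_n<+\infty,$$
and both conditions hold if $p<1/2$. Moreover,
\begin{equation}\label{eq:formula}
\min\{1,\h(\Omega)\}=\min\Big\{1,\ \liminf_{n\to\infty}\frac{\log(1/g_n)}{\log n}\Big\}.
\end{equation}
\end{theorem}

The restriction to exponents below $1$ cannot be removed; see Remark \ref{rem:range}.

The motivation for studying Koenigs domains is the \emph{Koenigs map} $\sigma$ of a self-map $\phi$ of $\D$ without fixed points, which solves $\sigma\circ\phi=\sigma+1$. Unless $\phi$ is parabolic of zero hyperbolic step, $\sigma(\D)$ lies in a half-plane and $\h(\sigma)\ge1$. In the zero step case, the theorem of \cite{CCKR} gives $\h(\sigma)\ge1/2$ if $\sigma(\D)$ is regular, and gives nothing otherwise. Our main result makes no assumption on $\sigma(\D)$. Write $\phi_n$ for the iterates of $\phi$, write $\phi^*$ for its radial limit function, and set
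$$U_n=\sum_{k=0}^{n-1}\big(1-|\phi_k(0)|\big).$$

\begin{theorem}\label{thm:map}
Let $\phi$ be a parabolic self-map of zero hyperbolic step with Koenigs map $\sigma$, and let $0<p<1$.
\begin{enumerate}[\normalfont(a)]
\item If $\phi$ is inner, then $\sigma$ is unbounded on almost every radius, so $\h(\sigma)=0$.
\item If $\phi$ is not inner and $\sum_{n\ge1}n^{p-1}/U_n<+\infty$, then $\sigma\in H^p$. Hence, for every non-inner $\phi$,
\begin{equation}\label{eq:lower}
\h(\sigma)\ge\liminf_{n\to\infty}\frac{\log U_n}{\log n}.
\end{equation}
\item Suppose that $\phi$ is not inner and that, for some $r<1$, we have $|\phi^*|\notin(r,1)$ almost everywhere. Then $\sigma\in H^p$ if and only if the series in {\normalfont(b)} converges, and equality holds in \eqref{eq:lower}.
\end{enumerate}
\end{theorem}

For instance, if $\phi$ is not inner and $1-|\phi_n(0)|\ge cn^{-1/2}$, as happens for the slit plane, then $\sigma\in H^p$ for all $p<1/2$, even when $\sigma(\D)=\C$. We also obtain a formula for $\h(\sigma)$ in terms of the iterates that holds for every map of zero step (Proposition \ref{prop:formula}).

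One would like the bound $1/2$ to hold for every Koenigs map that lies in some Hardy space. This is in fact asserted in \cite[Proposition 6.2(iii)]{CCKR}, although the argument there covers only regular images. The assertion is false. The next theorem describes exactly what replaces it.

\begin{theorem}\label{thm:range}
Let $\rho,q\in[0,+\infty)$. There is a non-inner parabolic self-map $\phi$ of zero hyperbolic step with
$$1-|\phi_n(0)|=n^{-\rho+o(1)}\qquad\text{and}\qquad\h(\sigma)=q$$
if and only if $1-\rho\le q\le\rho$. In particular, every number in $(0,1/2)$ is the Hardy number of a Koenigs map.
\end{theorem}

The main tool for Theorem \ref{thm:map} is a renewal inequality for harmonic functions, which is also useful in boundary dynamics. Poggi-Corradini \cite{PC2} conjectured that the iterates of a non-inner parabolic map of zero step converge to the Denjoy--Wolff point almost everywhere on the circle. This was known for orbits satisfying the Blaschke condition \cite{BMS}, and for maps whose Koenigs map has angular limits almost everywhere \cite{CDP2}. We prove it in general.

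\begin{theorem}\label{thm:DW}
Let $\phi$ be a non-inner holomorphic self-map of $\D$ with Denjoy--Wolff point $\tau$. Then $\phi_n^*\to\tau$ almost everywhere on the unit circle.
\end{theorem}

Section \ref{sec:prelim} collects the results that we quote. Theorems \ref{thm:domain} and \ref{thm:map} are proved in Sections \ref{sec:domain} and \ref{sec:map}. The examples for Theorem \ref{thm:range} are built in Section \ref{sec:examples}, and Section \ref{sec:boundary} contains the proof of Theorem \ref{thm:DW}.

\begin{notation}
We write $m$ for normalized length on $\T=\partial\D$, $P[\cdot]$ for the Poisson integral, and $\HH$ for the right half-plane. The positive constants $C$ and $c$ may depend on the fixed data and may change from line to line. We write $a_n\asymp b_n$ if $cb_n\le a_n\le Cb_n$.
\end{notation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Potentials.}
The Riesz measure of a subharmonic function $u$ is $\Delta u/2\pi$. A probability measure $\nu$ with compact support is the Riesz measure of its potential $V_\nu(w)=\int\log|w-\zeta|\,d\nu(\zeta)$. Every closed non-polar set supports such a measure with $V_\nu$ bounded below, namely the equilibrium measure of a non-polar compact subset \cite[Theorem 3.3.4]{Ransford}. The Green function $g_\Omega(\cdot,w_0)$ of a regular domain extends to a subharmonic function on $\C\setminus\{w_0\}$ that vanishes outside $\Omega$, except on a polar set.

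\begin{thm}[{\cite[Theorem 4.5.4]{Ransford}}]\label{thm:Riesz}
Let $u$ be subharmonic on a regular domain $\Omega$, with Riesz measure $\mu$ and $u(w_0)>-\infty$. Then $u$ has a harmonic majorant on $\Omega$ if and only if $\int_\Omega g_\Omega(w,w_0)\,d\mu(w)<+\infty$.
\end{thm}

\subsection{Hardy spaces.}\label{subsec:hardy}
We refer to \cite{Duren,Garnett} for the following facts. A function $f$ is in $H^p$ if and only if $|f|^p$ has a harmonic majorant. It is also equivalent that the radial maximal function $f^\#(\xi)=\sup_{0\le t<1}|f(t\xi)|$ be in $L^p(m)$. In that case $|f(z)|\le C(1-|z|)^{-1/p}$. Compositions of inner functions are inner, and by Frostman's theorem a non-constant inner function omits only a polar subset of $\D$.

Let $\Pi\colon\D\to D$ be a universal covering map and let $f$ be holomorphic on $D$. Then $f\circ\Pi\in H^p$ if and only if $|f|^p$ has a harmonic majorant on $D$, because the least harmonic majorant of $|f\circ\Pi|^p$ is invariant under covering transformations. In particular, for a regular domain $\Omega$, we have $\Hol(\D,\Omega)\subseteq H^p$ if and only if $|w|^p$ has a harmonic majorant on $\Omega$.

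\begin{thm}[L\"owner, Ryff; see \cite{Ryff}]\label{thm:Ryff}
Let $\phi$ be a non-constant holomorphic self-map of $\D$. The preimage under $\phi^*$ of a null subset of $\T$ is null. If $f\in H^\infty$, then $(f\circ\phi)^*=f^*\circ\phi^*$ almost everywhere, where $f^*=f$ on $\D$.
\end{thm}

The last identity also holds for a bounded real harmonic function $u$, as one sees by writing $u=\log|f|$.

\subsection{Koenigs maps.}\label{subsec:koenigs}
Let $\phi$ be a holomorphic self-map of $\D$ without fixed points, with Denjoy--Wolff point $\tau\in\T$. We put
$$z_n=\phi_n(0),\qquad M_n(z)=\frac{z-z_n}{1-\overline{z_n}z},\qquad\psi_n=M_n\circ\phi_n,\qquad\eps_n=|M_n(z_{n+1})|.$$
The sequence $(\eps_n)$ is positive and non-increasing. The map $\phi$ is parabolic of zero hyperbolic step exactly when $\eps_n\to0$. The change of variable $w=(\tau+z)/(\tau-z)$ turns $\phi$ into a self-map $F$ of $\HH$, and $\RE F(w)\ge\RE w$ by the Julia--Wolff lemma. Put $w_n=F_n(1)$.

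\begin{thm}[Baker and Pommerenke \cite{BP}]\label{thm:BP}
If $\phi$ is parabolic of zero hyperbolic step, then $(F_n(w)-w_n)/(w_{n+1}-w_n)$ converges locally uniformly on $\HH$. As a function of $z$, the limit $\sigma$ satisfies $\sigma\circ\phi=\sigma+1$ and $\sigma(0)=0$.
\end{thm}

This limit is the Koenigs map of $\phi$; see \cite{CDP1} for its agreement with the definition through models used in \cite{CCKR}. In the variable $w$, the map $M_n$ is a unimodular multiple of $(w-w_n)/(w+\overline{w_n})$. Since $|w_{n+1}-w_n|=o(\RE w_n)$, Theorem \ref{thm:BP} gives
\begin{equation}\label{eq:limit}
\sigma(z)=\lim_{n\to\infty}\frac{\psi_n(z)}{M_n(z_{n+1})},\qquad z\in\D.
\end{equation}

\section{Proof of Theorem \ref{thm:domain}}\label{sec:domain}

As in \cite{CCKR}, we add up weighted translates of a potential. Here the sum is infinite, and the weights come from the classical integral behind the $\cos\pi\rho$ theorem. Fix $0<p<1$. Write $\RE w^p=|w|^p\cos(p\arg w)$, where $|\arg w|\le\pi$, and put $c_n=\int_{n-1}^nt^{p-1}dt\asymp n^{p-1}$.

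\begin{lemma}\label{lem:Q}
Let $\nu$ be a compactly supported probability measure with $V_\nu$ bounded below, and let $\nu_n$ be its translate by $-n$. Then
$$Q_\nu(w)=\sum_{n\ge1}\int_{n-1}^n\big(V_\nu(w+n)-\log t\big)\,t^{p-1}dt$$
is subharmonic on $\C$ with Riesz measure $\sum c_n\nu_n$, and $Q_\nu(w)-\frac{\pi}{p\sin\pi p}\RE w^p$ is bounded on $\C$.
\end{lemma}

\begin{proof}
On a fixed disc, the terms with large $n$ are harmonic and $O(n^{p-2})$. This gives the first assertion. For the second we use
$$\int_0^\infty\log\Big|1+\frac wt\Big|\,t^{p-1}dt=\frac{\pi}{p\sin\pi p}\RE w^p,\qquad w\in\C.$$
This identity follows by integration by parts for $w>0$, and then by analytic continuation and continuity. The difference to be estimated is therefore $\sum D_n(w)$, where
$$D_n(w)=\int_{n-1}^n\big(V_\nu(w+n)-\log|w+t|\big)\,t^{p-1}dt.$$
Fix a large $R$. If $|w+n|\ge R$, the expression in parentheses is $O(1/|w+n|)$. If $|w+n|<R$, then $V_\nu(w+n)$ is bounded and $\int_{n-1}^n\big|\log|w+t|\big|\,t^{p-1}dt\le Cn^{p-1}$; for $n=1$ this uses H\"older's inequality. In both cases
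$$|D_n(w)|\le\frac{Cn^{p-1}}{1+|w+n|}.$$
Choose a finite $s>1/(1-p)$, with conjugate exponent $s'>1$. The sequence $(n^{p-1})$ is in $\ell^s$, and the $\ell^{s'}$ norm of $(1/(1+|w+n|))_n$ is bounded independently of $w$. H\"older's inequality finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:domain}]
After a translation, $w_0=0$. Put $g=g_\Omega(\cdot,0)$ and $\kappa=\pi/(p\sin\pi p)$. Take $\nu$ as in Lemma \ref{lem:Q} with support in $\C\setminus\Omega$. This set is invariant under $w\mapsto w-1$, so $u=Q_\nu$ is harmonic on $\Omega$. If $p<1/2$, then $u(w)+C\ge\kappa\cos(\pi p)|w|^p$, and so $\Hol(\D,\Omega)\subseteq H^p$.

Now let $0<p<1$. Choose $\delta<1/2$ such that $\Omega$ contains the disc $|w|\le\delta$, and hence all the discs $|w-n|\le\delta$, $n\ge1$. Let $\lambda$ be normalized length on $|w|=\delta$, and put $v(w)=Q_\lambda(-w)$. The Riesz measure $\mu$ of $v$ spreads the mass $c_n$ uniformly over $|w-n|=\delta$. By the mean value property,
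$$\int_\Omega g\,d\mu=\sum_{n\ge1}c_ng_n.$$
With $\theta=|\arg w|$, Lemma \ref{lem:Q} gives
\begin{align*}
u(w)+v(w)&=\kappa|w|^p\big(\cos p\theta+\cos p(\pi-\theta)\big)+O(1)\\
&=2\kappa|w|^p\cos\frac{p\pi}2\,\cos p\Big(\theta-\frac\pi2\Big)+O(1).
\end{align*}
Both cosines in the last line are at least $\cos(p\pi/2)>0$. As $u$ is harmonic on $\Omega$, the function $|w|^p$ has a harmonic majorant there if and only if $v$ has one. By Theorem \ref{thm:Riesz}, this happens if and only if $\sum n^{p-1}g_n<+\infty$.

It remains to prove \eqref{eq:formula}. Call the lower limit there $\gamma$. If $p<\min\{1,\gamma\}$, the series converges, so $\h(\Omega)\ge p$. If $p<\min\{1,\h(\Omega)\}$, then Theorem \ref{thm:Riesz} applied to $|w|^p$ shows that $g(w)|w|^{p-2}$ is integrable over $\Omega$ with respect to area. The sub-mean value inequality for the extension of $g$ on the disc $|w-n|<n/2$ then gives $g_n\le Cn^{-p}$. Hence $\gamma\ge p$.
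\end{proof}

\begin{remark}\label{rem:range}
The half-plane $\{\IM w>-1\}$ and the sector $\{|\arg(w+1)|<\pi/4\}$ are Koenigs domains, and both satisfy $g_n\asymp n^{-2}$ for $w_0=0$. Their Hardy numbers are $1$ and $2$. So the size of $g_n$ does not determine $\h(\Omega)$ when $\h(\Omega)\ge1$. The half-plane also shows that the series criterion fails at $p=1$.
\end{remark}

\section{Proof of Theorem \ref{thm:map}}\label{sec:map}

In this section $\phi$ is parabolic of zero hyperbolic step, except in Lemma \ref{lem:renewal}. We keep the notation of Subsection \ref{subsec:koenigs}.

\subsection{Distortion of the Koenigs map.}
Although $\sigma$ need not be univalent, it obeys a growth estimate of Koebe type. The argument is in the spirit of \cite{BP} and uses the Schwarz--Pick lemma for hyperbolic difference quotients \cite{BM}. Put $K(t)=t/(1-t)^2$.

\begin{lemma}\label{lem:growth}
There are $C_0>0$ and $n_0$ such that
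\begin{equation}\label{eq:koebe}
\eps_n|\sigma(\zeta)-n|\le C_0K(|M_n(\zeta)|),\qquad\zeta\in\D,\ n\ge n_0.
\end{equation}
Moreover, $\eps_{n+1}/\eps_n\to1$ and $|\sigma(z)|\le C(1-|z|)^{-2}$ on $\D$.
\end{lemma}

\begin{proof}
The function $f_j=(M_{j+1}\circ\phi)/M_j$ is holomorphic and bounded by $1$. Put $d_j=|f_j(z_j)|$ and $e_j=1-d_j$. The Schwarz--Pick lemma gives
\begin{equation}\label{eq:SP}
\frac{d_j-t}{1-d_jt}\le|f_j(\zeta)|\le\frac{d_j+t}{1+d_jt},\qquad t=|M_j(\zeta)|.
\end{equation}

We first bound $e_j$. Let $\eta=\RE(w_{j+1}-w_j)/\RE w_j$. Since $F(w)-w$ has non-negative real part, $|F'(w_j)-1|\le\eta$. Therefore
$$d_j=|F'(w_j)|\frac{\RE w_j}{\RE w_{j+1}}\ge\frac{1-\eta}{1+\eta},\qquad\eps_j=\Big|\frac{w_{j+1}-w_j}{w_{j+1}+\overline{w_j}}\Big|\ge\frac{\eta}{2+\eta}.$$
Eliminating $\eta$, we get $d_j\ge(1-3\eps_j)/(1+\eps_j)$, so $e_j\le4\eps_j$.

Choose $n_0$ with $\eps_{n_0}\le1/8$ and let $j\ge n_0$, so that $d_j\ge1/2$. Taking $\zeta=z_{j+1}$ in \eqref{eq:SP}, we obtain
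\begin{equation}\label{eq:steps}
d_j-3\eps_je_j\le\frac{\eps_{j+1}}{\eps_j}\le1-\frac{e_j}2.
\end{equation}
Thus $\eps_{j+1}/\eps_j\to1$, and $\sum_{j\ge n_0}\eps_je_j\le2\sum_{j\ge n_0}(\eps_j-\eps_{j+1})<+\infty$.

Fix $n\ge n_0$ and $\zeta\in\D$, and put $t_j=|M_j(\phi_{j-n}(\zeta))|$ for $j\ge n$. By \eqref{eq:SP}, we have $t_{j+1}\le t_j(d_j+t_j)/(1+d_jt_j)$. A direct computation shows that
$$K\Big(t\,\frac{d+t}{1+dt}\Big)=K(t)\Big(d+\frac{t(1-d)^2}{(1+t)^2}\Big).$$
Hence $K(t_{j+1})\le K(t_j)(d_j+\eps_je_j)$, and \eqref{eq:steps} yields
$$\frac{K(t_{j+1})}{\eps_{j+1}}\le(1+13\eps_je_j)\frac{K(t_j)}{\eps_j}.$$
It follows that $t_j/\eps_j\le C_0K(t_n)/\eps_n$ for $j\ge n$, where $C_0=\prod_{j\ge n_0}(1+13\eps_je_j)<+\infty$.

In particular, the functions $(M_j\circ\phi_{j-n})/M_j(z_{j+1})$, $j\ge n$, are locally bounded. By \eqref{eq:limit} they converge to $\sigma-n$ on the open set $\phi_n(\D)$, and so on all of $\D$ by Vitali's theorem. This proves \eqref{eq:koebe}. For the last assertion, take $n=n_0$ and $\zeta=\phi_{n_0}(z)$, and use $|\psi_{n_0}(z)|\le|z|$.
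\end{proof}

\begin{lemma}\label{lem:trap}
There is $c_0>0$ with the following property. For all large $n$, if $\xi\in\T$ and $\sigma^\#(\xi)<c_0/\eps_n$, then $\psi_n^\#(\xi)\le1/2$.
\end{lemma}

\begin{proof}
By \eqref{eq:koebe}, the holomorphic functions $G_n(u)=\eps_n(\sigma(M_n^{-1}(u))-n)/u$ are bounded by $4C_0$ on $|u|\le1/2$. They have modulus $1$ at the points $M_n(z_{n+1})$, which tend to $0$. By Cauchy's estimates there is $r_0\in(0,1/2)$ such that $|G_n|\ge1/2$ on $|u|=r_0$ for all large $n$. So $|\psi_n(z)|=r_0$ implies $\eps_n|\sigma(z)|\ge r_0/2$. Since $\psi_n(0)=0$, the lemma holds with $c_0=r_0/2$.
\end{proof}

These lemmas already give a general formula for $\h(\sigma)$. It is a parabolic counterpart of the formula for the elliptic case in \cite{BS,PC1}, with the essential spectral radius read as in \cite[Theorem B]{GLM}.

\begin{proposition}\label{prop:formula}
Put $\mu_n=m\{|\psi_n^*|>1/2\}$. Then, with the convention $\log0=-\infty$,
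$$\h(\sigma)=\liminf_{n\to\infty}\frac{\log\mu_n}{\log\eps_n}.$$
\end{proposition}

\begin{proof}
Let $n$ be large. Lemma \ref{lem:trap} gives $\mu_n\le m\{\sigma^\#\ge c_0/\eps_n\}$. In the other direction, $\sigma^\#(\xi)>12C_0/\eps_n$ implies $\psi_n^\#(\xi)>3/4$, by \eqref{eq:koebe}. Since $|\psi_n|\le\frac12+\frac12P[\mathbf 1_{\{|\psi_n^*|>1/2\}}]$, the weak type maximal inequality gives $m\{\sigma^\#>12C_0/\eps_n\}\le C\mu_n$. By Subsection \ref{subsec:hardy}, $\h(\sigma)$ is the lower limit of $-\log m\{\sigma^\#>t\}/\log t$ as $t\to+\infty$. The formula follows because $\eps_{n+1}/\eps_n\to1$.
\end{proof}

\subsection{A renewal inequality.}
Suppose that $\phi$ is not inner. Fix $r<1$ such that $A=\{\xi\in\T:|\phi^*(\xi)|\le r\}$ has positive measure, and put $a=P[\mathbf 1_A]$. For a bounded harmonic function $u$ on $\D$, define
$$Su=P\big[\mathbf 1_{\T\setminus A}\,(u\circ\phi)^*\big].$$
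The operator $S$ is linear and positive, and $S1=1-a$. Set
$$H_n=S^n1,\qquad b_n=H_n(0).$$
Then $H_n-H_{n+1}=S^na\ge0$, so $1=H_0\ge H_1\ge\dots\ge0$.

One may think of $H_n$ as the probability that a Markov chain avoids $A$ for $n$ steps. The next lemma is then an analytic form of the classical last visit argument for random walks \cite{DE}. For inner functions, the role of $U_n$ as a return sequence goes back to Aaronson \cite[Chapter 6]{Aaronson}.

\begin{lemma}\label{lem:renewal}
For every non-inner holomorphic self-map $\phi$ of $\D$ and all $n\ge1$:
\begin{enumerate}[\normalfont(a)]
\item $b_n\le C/U_n$;
\item $1-H_n\le C\sum_{k=1}^n(1-|\phi_k|)$ on $\D$;
\item $n/U_n\le C\sum_{j=0}^{n-1}b_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u\ge0$ be bounded and harmonic. Then $u\circ\phi-Su=P[\mathbf 1_A\,u\circ\phi^*]$. By Harnack's inequality on $|z|\le r$, this function lies between $\gamma u(0)a$ and $\gamma^{-1}u(0)a$, where $\gamma=(1-r)/(1+r)$. We apply this to each term of the telescoping sum
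$$1-H_n=\sum_{k=0}^{n-1}\big(H_{n-1-k}\circ\phi-SH_{n-1-k}\big)\circ\phi_k$$
and obtain
\begin{equation}\label{eq:renewal}
\gamma\sum_{k=0}^{n-1}b_{n-1-k}\,a\circ\phi_k\le1-H_n\le\gamma^{-1}\sum_{k=0}^{n-1}b_{n-1-k}\,a\circ\phi_k.
\end{equation}
The lower bound for the Poisson kernel and the inequality $|\phi|\le P[|\phi^*|]\le1-(1-r)a$ give
\begin{equation}\label{eq:a}
\frac{m(A)}2(1-|z|)\le a(z)\le\frac{1-|\phi(z)|}{1-r}.
\end{equation}
As $(b_n)$ is non-increasing, the left halves of \eqref{eq:renewal} and \eqref{eq:a} at the origin give (a). The right halves give (b). At the origin they also give
$$1\le C\sum_{k=0}^{j}b_{j-k}\big(1-|\phi_k(0)|\big),\qquad j\ge0.$$
Summing over $0\le j<n$ proves (c).
\end{proof}

We now compare $\sigma$ with the functions $H_n$. Put $L=\max_{|z|\le r}|\sigma(z)|$.

\begin{lemma}\label{lem:compare}
If $b_n\log n\to0$, then for every $s>0$,
$$\log^+\frac{|\sigma|}s\le\sum_{j\ge0}\Big(\log^+\frac{j+1+L}s\Big)(H_j-H_{j+1})\qquad\text{on }\D.$$
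\end{lemma}

\begin{proof}
Fix $n\ge1$. For $0\le k\le n$ put $\sigma_k=\sigma-(n-k)$, so that $\sigma_{k+1}=\sigma_k\circ\phi$ and $\sigma_n=\sigma$. Let $R=C_1n^2$ with $C_1\ge2$. If $|\sigma_k(z)|\ge R$ and $1\le j\le k$, then $|\sigma(\phi_j(z))|\ge R-n\ge R/2$. Lemma \ref{lem:growth} then gives $1-|\phi_j(z)|\le CR^{-1/2}$. By Lemma \ref{lem:renewal}(b), we can fix $C_1$, independently of $n$, so that
\begin{equation}\label{eq:half}
H_k\ge1/2\quad\text{on }\{|\sigma_k|\ge R\},\qquad0\le k\le n.
\end{equation}

Write $\ell(t)=\log^+(t/s)$ and $v_k=\ell(\min\{|\sigma_k|,R\})$. Define bounded harmonic functions by
$$W_0=2\ell(R),\qquad W_{k+1}=SW_k+\ell(n-k+L)\,a.$$
We claim that $v_k\le W_k$ for $0\le k\le n$. This is clear for $k=0$. Assume it for some $k<n$, and let $v=(v_{k+1}-W_{k+1})^+$.

Since $W_{k+1}\ge2\ell(R)H_{k+1}$, \eqref{eq:half} shows that $v=0$ where $|\sigma_{k+1}|\ge R$. On the complementary open set $v$ is subharmonic. As $v$ is continuous and non-negative, it is subharmonic on $\D$. It is also bounded. We examine its radial limits.
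\begin{itemize}
\item At almost every point of $\T\setminus A$, the functions $W_{k+1}$ and $W_k\circ\phi$ have the same radial limit, while $v_{k+1}=v_k\circ\phi\le W_k\circ\phi$.
\item At almost every point of $A$, the function $W_{k+1}$ has radial limit $\ell(n-k+L)$, while $\sigma_{k+1}=\sigma\circ\phi-(n-k)$ has a radial limit of modulus at most $n-k+L$.
\end{itemize}
So $v$ has radial limit $0$ almost everywhere. Therefore $v=0$, and the claim follows.

For $k=n$, using $S^ja=H_j-H_{j+1}$, the claim reads
$$\ell(\min\{|\sigma|,R\})\le2\ell(R)H_n+\sum_{j=0}^{n-1}\ell(j+1+L)(H_j-H_{j+1}).$$
Let $n\to\infty$. Since $\ell(R)=O(\log n)$, the first term on the right tends to $0$ pointwise, by the hypothesis and Harnack's inequality.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:map}]
(a) If $\sigma^\#(\xi)<+\infty$, then Lemma \ref{lem:trap} shows that $\phi_n$ maps the radius ending at $\xi$ into a compact subset of $\D$ for all large $n$. If $\phi$ is inner, so is every $\phi_n$, and this can happen only for $\xi$ in a null set.

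(b) Since $(U_n)$ increases, the convergence of the series implies
\begin{equation}\label{eq:Un}
U_n\ge cn^p.
\end{equation}
By Lemma \ref{lem:renewal}(a), Lemma \ref{lem:compare} applies. Integrate its conclusion against $p^2s^{p-1}ds$ over $(0,+\infty)$. Since $\int_0^\infty\log^+(t/s)\,p^2s^{p-1}ds=t^p$, we get
$$|\sigma|^p\le\sum_{j\ge0}(j+1+L)^p(H_j-H_{j+1}).$$
Summation by parts bounds the value of this series at the origin by
$$(1+L)^p+\sum_{j\ge1}j^{p-1}b_j\le C+C\sum_{j\ge1}\frac{j^{p-1}}{U_j}<+\infty.$$
By Harnack's theorem the series is a harmonic majorant of $|\sigma|^p$, so $\sigma\in H^p$. The series in (b) converges for every $p$ smaller than the lower limit in \eqref{eq:lower}, which proves \eqref{eq:lower}.

(c) Define $A$ with the given $r$, so that $|\phi^*|=1$ almost everywhere on $\T\setminus A$. Let $E_n=\{|\phi_n^*|=1\}$. By Theorem \ref{thm:Ryff} and induction, $H_n=P[\mathbf 1_{E_n}]$.

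Suppose that $\sigma\in H^p$. Then $\sigma^\#$ is finite almost everywhere. As in (a), for almost every $\xi$ there is a first index $N=N(\xi)\ge1$ with $\phi_N^*(\xi)\in\D$, and $b_n=m\{N>n\}$. By Theorem \ref{thm:Ryff}, for almost every $\xi$ the point $\phi_{N-1}^*(\xi)$ lies in $A$ and $|\phi_N^*(\xi)|\le r$. Abel's equation then gives $|\sigma^*(\xi)+N(\xi)|\le L$. Hence $N\in L^p(m)$, that is, $\sum(j+1)^{p-1}b_j<+\infty$. By Lemma \ref{lem:renewal}(c), and because $p<1$,
$$\sum_{n\ge1}\frac{n^{p-1}}{U_n}\le C\sum_{n\ge1}n^{p-2}\sum_{j=0}^{n-1}b_j\le C\sum_{j\ge0}(j+1)^{p-1}b_j<+\infty.$$

Finally, Lemma \ref{lem:growth} and $\sigma(z_n)=n$ give $1-|z_n|\le Cn^{-1/2}$. So the lower limit in \eqref{eq:lower} is at most $1/2$. If $p<1$ exceeds this lower limit, then \eqref{eq:Un} fails, the series diverges, and $\sigma\notin H^p$. This gives equality in \eqref{eq:lower}.
\end{proof}

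\section{Koenigs maps with prescribed rate and Hardy number}\label{sec:examples}

We work in $\HH$, identified with $\D$ by $z=(w-1)/(w+1)$. Call a holomorphic self-map $F$ of $\HH$ \emph{admissible of order} $\alpha\in(0,2]$ if it is real on $(0,+\infty)$, omits some subinterval of $(0,+\infty)$, and satisfies
$$F(x)=x+\kappa x^{1-\alpha}(1+o(1)),\qquad x\to+\infty,$$
for some $\kappa>0$.

Such a map is not inner, since it omits a non-polar set. By the Julia--Wolff lemma, $F(w)-w$ has positive real part. The points $x_n=F_n(1)$ increase to infinity and satisfy $x_{n+1}^\alpha-x_n^\alpha\to\alpha\kappa$. So $F$ is parabolic of zero hyperbolic step, and
\begin{equation}\label{eq:rate}
x_n\asymp n^{1/\alpha},\qquad1-|z_n|\asymp n^{-1/\alpha}.
\end{equation}
The functions $w\mapsto x^{\alpha-1}(F(xw)-xw)$ have positive real part and converge on $(0,+\infty)$ as $x\to+\infty$. By Vitali's theorem, for each $\theta<\pi/2$,
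\begin{equation}\label{eq:sector}
F(w)=w+\kappa w^{1-\alpha}(1+o(1)),\qquad w\to\infty,\ |\arg w|\le\theta.
\end{equation}

\begin{lemma}\label{lem:base}
For every $q\in[0,+\infty)$ there is an admissible map of order $\alpha=1/\max\{q,1-q\}$ whose Koenigs map has Hardy number $q$.
\end{lemma}

\begin{proof}
If $q\ge1/2$, take $F(w)=(w^\alpha+1)^{1/\alpha}$. This map omits $(0,1]$ and is admissible of order $\alpha$. Its Koenigs map is $w^\alpha-1$, whose Hardy number is $1/\alpha=q$.

Let $q<1/2$, so that $1\le\alpha<2$. We start from an inner function of the kind used in \cite{Aaronson,DM}, namely
$$B(w)=w+\sum_{k\ge1}k^{1-\alpha}\Big(\frac1{w-ik}+\frac1{w+ik}\Big).$$
It is meromorphic on $\C$, maps $\HH$ into itself, and is purely imaginary on the imaginary axis. As $x\to+\infty$,
$$x^{\alpha-1}(B(x)-x)=\frac1x\sum_{k\ge1}\frac{2(k/x)^{1-\alpha}}{1+(k/x)^2}\longrightarrow\int_0^\infty\frac{2t^{1-\alpha}}{1+t^2}\,dt\in(0,+\infty),$$
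because these are Riemann sums of a decreasing integrable function.

The function $T(w)=\pi/2-\arctan w$ maps $\HH$ conformally onto the strip $0<\RE\zeta<\pi/2$. Define $F=\coth(T\circ B)$. Since $\coth T(x)=x+O(1/x)$ and $\alpha<2$, the map $F$ has the required asymptotics. The corresponding self-map of $\D$ is
$$\phi(z)=\exp\Big(-2\,T\Big(B\Big(\frac{1+z}{1-z}\Big)\Big)\Big).$$
We have $|\phi|>e^{-\pi}$, so $F$ omits a neighbourhood of $1$ and is admissible. Moreover, $|\phi^*|\in\{e^{-\pi},1\}$ outside a countable set, so Theorem \ref{thm:map}(c) applies. By \eqref{eq:rate}, $U_n\asymp n^{q}$ if $q>0$, and $U_n\asymp\log(n+1)$ if $q=0$. Hence $\h(\sigma)=q$.
\end{proof}

Next we increase the rate without changing the Hardy number. Removing a polar set affects the hyperbolic metric but not harmonic majorants. This fact, and lattices outside a sector, were used for Bergman numbers in \cite{BC,BK}.

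\begin{lemma}\label{lem:puncture}
Let $F$ be admissible of order $\alpha$ with Koenigs map $\sigma$, and let $\beta>1$. There is a non-inner parabolic self-map $\Phi$ of $\D$ of zero hyperbolic step such that $1-|\Phi_n(0)|=n^{-\beta/\alpha+o(1)}$ and the Koenigs map of $\Phi$ has Hardy number $\h(\sigma)$.
\end{lemma}

\begin{proof}
We regard $\sigma$ as a function on $\HH$.

\emph{The construction.} Put $\theta=\pi/(2\beta)$, $\Sigma=\{|\arg w|<\theta\}$ and $\Sigma_R=\Sigma\cap\{\RE w>R\}$. By \eqref{eq:sector},
$$\arg F(w)-\arg w=-\kappa|w|^{-\alpha}\big(\sin(\alpha\arg w)+o(1)\big),\qquad w\to\infty,\ w\in\Sigma.$$
Since $\alpha\theta<\pi$, for large $w$ the map $F$ decreases $|\arg w|$ when $\theta/2\le|\arg w|<\theta$, and changes it by less than $\theta/2$ when $|\arg w|<\theta/2$. As $F$ also increases real parts, we can fix $R$ with $F(\Sigma_R)\subseteq\Sigma_R$. By Theorem \ref{thm:BP}, $F_n/x_n\to1$ locally uniformly. So every compact subset of $\HH$ is mapped into $\Sigma_R$ by all large iterates. Let
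$$\Lambda=(\Z+i\Z)\cap(\HH\setminus\Sigma),\qquad Z=\bigcup_{n\ge0}F_n^{-1}(\Lambda),\qquad D=\HH\setminus Z.$$
The set $Z$ has no accumulation point in $\HH$. So $D$ is a domain. It is symmetric about the real axis, contains $\Sigma_R\cup(0,+\infty)$, and satisfies $F(D)\subseteq D$.

Let $\Pi\colon\D\to D$ be the universal covering map with $\Pi(0)=1$ and $\Pi'(0)>0$. By symmetry, the lift $\chi$ of $(0,+\infty)$ with $\chi(1)=0$ is real and increasing. It extends to a holomorphic branch of $\Pi^{-1}$ on $\Sigma_R$. Let $\Phi$ be the self-map of $\D$ with $\Pi\circ\Phi=F\circ\Pi$ and $\Phi(0)=\chi(x_1)$. By uniqueness of lifts, $\Phi\circ\chi=\chi\circ F$ on $(0,+\infty)$, and hence on $\Sigma_R$. If $F$ omits the interval $J\subset(0,+\infty)$, then $\Phi$ omits $\chi(J)$. So $\Phi$ is not inner.

\emph{The rate.} Let $\lambda_D$ be the hyperbolic density of $D$, normalized by $\lambda_\D(0)=2$. The points $t_n=\Phi_n(0)=\chi(x_n)$ satisfy
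\begin{equation}\label{eq:tn}
\log\frac{1+t_n}{1-t_n}=\int_1^{x_n}\lambda_D(x)\,dx.
\end{equation}
We claim that $x\lambda_D(x)\to\beta$. Since $D\supseteq R+\Sigma$, we have $\lambda_D(x)\le\beta/(x-R)$ for $x>R$. For the reverse estimate, let $f_x\colon\D\to D/x$ be a covering map with $f_x(0)=1$, so that $|f_x'(0)|=2/(x\lambda_D(x))$. These maps take values in $\HH$ and form a normal family. Any limit $f$ along a sequence $x\to+\infty$ is non-constant, by the upper bound just proved. Every point of $\HH\setminus\Sigma$ is a limit of points of $\Lambda/x$, so $f(\D)\subseteq\Sigma$ by Hurwitz's theorem. Hence $|f'(0)|\le2/\beta$, and the claim follows.

By \eqref{eq:rate} and \eqref{eq:tn}, $1-t_n=n^{-\beta/\alpha+o(1)}$. In particular $\Phi$ has no fixed point. The hyperbolic distance from $t_n$ to $t_{n+1}$ is $\int_{x_n}^{x_{n+1}}\lambda_D(x)\,dx$, which tends to $0$. So $\Phi$ is parabolic of zero hyperbolic step.

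\emph{The Koenigs map.} For large $n$, the functions
$$G_n(u)=\frac{\chi(x_n(1+u))-t_n}{1-t_n\chi(x_n(1+u))}$$
are holomorphic and bounded by $1$ on a fixed disc centred at $0$. They satisfy $G_n(0)=0$ and $|G_n'(0)|=x_n\lambda_D(x_n)/2\to\beta/2$. Thus $G_n(u)=G_n'(0)u(1+O(|u|))$, uniformly in $n$. For $w\in\Sigma_R$, formula \eqref{eq:limit} and Theorem \ref{thm:BP} show that the Koenigs map of $\Phi$ takes at $\chi(w)$ the value
$$\lim_{n\to\infty}\frac{G_n(F_n(w)/x_n-1)}{G_n(x_{n+1}/x_n-1)}=\lim_{n\to\infty}\frac{F_n(w)-x_n}{x_{n+1}-x_n}=\sigma(w).$$
By the identity theorem, this Koenigs map is $\sigma\circ\Pi$.

Finally, $\sigma\circ\Pi\in H^p$ if and only if $|\sigma|^p$ has a harmonic majorant on $D$. Such a majorant is positive, so it extends superharmonically across the isolated points of $Z$. A subharmonic function with a superharmonic majorant has a harmonic one. Hence $|\sigma|^p$ has a harmonic majorant on $D$ if and only if it has one on $\HH$, and $\h(\sigma\circ\Pi)=\h(\sigma)$.
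\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:range}]
Suppose that such a map $\phi$ exists. Then $U_n\ge n^{1-\rho+o(1)}$, so $q\ge1-\rho$ by \eqref{eq:lower}. If $\sigma\in H^p$, then $n=\sigma(z_n)\le C(1-|z_n|)^{-1/p}$, which forces $p\le\rho$. So $q\le\rho$.

Conversely, suppose that $1-\rho\le q\le\rho$, that is, $\rho\ge\max\{q,1-q\}$. Take $F$ and $\alpha$ from Lemma \ref{lem:base}, so that $\alpha\rho\ge1$. If $\alpha\rho=1$, then $F$ itself has the required rate, by \eqref{eq:rate}. Otherwise apply Lemma \ref{lem:puncture} with $\beta=\alpha\rho$.
\end{proof}

\section{Boundary dynamics of non-inner maps}\label{sec:boundary}

Lemma \ref{lem:renewal} involves neither the Koenigs map nor the type of $\phi$. We use it to show that boundary orbits enter the disc whenever the interior orbit fails the Blaschke condition.

\begin{proof}[\bf Proof of Theorem \ref{thm:DW}]
Suppose first that $U_n\to+\infty$. Let $E_n$ be the set where $|\phi_k^*|=1$ for all $1\le k\le n$. By Lemma \ref{lem:renewal}(b), $H_n^*=1$ almost everywhere on $E_n$. By Lemma \ref{lem:renewal}(a),
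$$m(E_n)\le b_n\le C/U_n\longrightarrow0.$$
So for almost every $\xi$ there is $k$ with $\phi_k^*(\xi)\in\D$. Then $\phi_{k+j}^*(\xi)=\phi_j(\phi_k^*(\xi))\to\tau$ as $j\to\infty$, by the Denjoy--Wolff theorem.

The case of bounded $(U_n)$ is known \cite{BMS}, and we recall the argument. We have
$$\sum_{n\ge1}\int_\T|\phi_n^*-\phi_n(0)|^2\,dm\le\sum_{n\ge1}\big(1-|\phi_n(0)|^2\big)<+\infty.$$
Hence $\phi_n^*-\phi_n(0)\to0$ almost everywhere, while $\phi_n(0)\to\tau$.
\end{proof}

\begin{remark}
For an inner function without fixed points, almost everywhere convergence holds if and only if $(U_n)$ is bounded \cite{DM,BMS}. Together with Theorem \ref{thm:DW}, this settles the question for every self-map without fixed points: $\phi_n^*\to\tau$ almost everywhere if and only if $\phi$ is not inner or $\sum(1-|\phi_n(0)|)<+\infty$.
\end{remark}

\end{document}
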